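\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{A sparse canonical polynomial van der Waerden theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_1,\dots,P_k$ be distinct integer polynomials vanishing at $0$. By the canonical polynomial van der Waerden theorem, any colouring of a long interval $[n]$ admits a monochromatic or rainbow progression $x+P_1(y),\dots,x+P_k(y)$. We prove random and sparse versions of this theorem, as asked for by Alvarado, Kohayakawa, Morris, Mota and Ortega. If $k\ge3$ and the differences $P_i-P_j$ have least degree $m$ and greatest degree $D$, then the random set $[n]_p$ has the canonical property with high probability once $p\ge Cn^{-m/((k-1)D^2)}$. This is the threshold for a wide class of families, and it is the threshold of the density version for every family. When $m<D$, it exceeds by a power of $n$ the density needed for any bounded number of colours. For the density version we determine the threshold of every list of colour patterns. We also construct, for every family, canonical sets whose progressions form a hypergraph of arbitrarily large girth.
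\end{abstract}

\maketitle

\section{Introduction}

By a \emph{family} we mean a tuple $P=(P_1,\dots,P_k)$ of $k\ge3$ distinct polynomials in $\ZZ[y]$ with zero constant term, normalised so that $P_1=0$. A \emph{$P$-progression} with \emph{step} $y\in\NN$ is a tuple
\[
(x+P_1(y),\dots,x+P_k(y)),\qquad x\in\ZZ,
\]
with pairwise distinct entries. Taking $P_i=(i-1)y$ gives the $k$-term arithmetic progressions. Bergelson and Leibman~\cite{BL} extended the theorems of van der Waerden and Szemer\'edi to all families. Gir\~ao~\cite{G} did the same for the canonical van der Waerden theorem of Erd\H{o}s and Graham~\cite{EG}, and Fox, Wigderson and Zhao~\cite{FWZ} found a short proof of his result. Call a set of integers \emph{$P$-canonical} if each of its colourings, with any number of colours, admits a $P$-progression that is monochromatic or \emph{rainbow} (has $k$ different colours). Gir\~ao's theorem says that $[n]$ is $P$-canonical for large $n$.

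Let $[n]_p$ contain each element of $[n]$ independently with probability $p$. Alvarado, Kohayakawa, Morris, Mota and Ortega~\cite{AKMMO} found the threshold at which $[n]_p$ becomes canonical for arithmetic progressions, and deduced that there are canonical sets of large girth. They asked for sparse and random analogues of the canonical Rado theorem and of the canonical polynomial van der Waerden theorem. Lou, Wang, Wu and Yan~\cite{LWWY} have since proved a random canonical Rado theorem. Here we treat the polynomial problem. For $i\ne j$ put
\[
d_{ij}:=\deg(P_i-P_j),\qquad m:=\min_{i\ne j}d_{ij},\qquad D:=\max_{i\ne j}d_{ij}.
\]

\begin{theorem}\label{thm:main}
Let $P$ be a family with $k\ge60+8\log_2D$, in which some four polynomials have pairwise differences of degree $m$. There are $c,C>0$ such that
\[
\lim_{n\to\infty}\PP\big([n]_p\text{ is $P$-canonical}\big)=
\begin{cases}
0&\text{if }p\le c\,n^{-m/((k-1)D^2)},\\
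1&\text{if }p\ge C\,n^{-m/((k-1)D^2)}.
\end{cases}
\]
The second assertion holds for every family $P$.
\end{theorem}

As usual, we call the two assertions the \emph{$0$-statement} and the \emph{$1$-statement}. The square of $D$ arises as follows. A progression in $[n]$ has step $O(n^{1/D})$, so its closest entries are $O(n^{m/D})$ apart. Colouring by intervals somewhat longer than this destroys most rainbow progressions. A monochromatic progression must then fit inside one interval, and so has step $O(n^{m/D^2})$.

\subsection{Density versions and colour patterns}

If the canonical property is required of all large subsets, no hypothesis on the family is needed. Say that a finite set $R$ is \emph{$(\alpha,P)$-canonical} if every $A\subseteq R$ with $|A|\ge\alpha|R|$ is $P$-canonical.

\begin{theorem}\label{thm:density}
For every family $P$ and every $\alpha\in(0,1)$ there are $c,C>0$ such that
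\[
\lim_{n\to\infty}\PP\big([n]_p\text{ is $(\alpha,P)$-canonical}\big)=
\begin{cases}
0&\text{if }p\le c\,n^{-m/((k-1)D^2)},\\
1&\text{if }p\ge C\,n^{-m/((k-1)D^2)}.
\end{cases}
\]
\end{theorem}

Below this threshold a canonical theorem may still hold, but with more patterns. The \emph{pattern} of a coloured progression is the partition of $[k]$ that records which entries share a colour. Let $D_1<\dots<D_s$ be the distinct values of the $d_{ij}$, and let $D_0:=0$. For $0\le a\le s$, the \emph{degree pattern} $\pi_a$ is the partition in which distinct $i$ and $j$ lie in the same part exactly when $d_{ij}\le D_a$. Thus $\pi_0$ is the rainbow pattern and $\pi_s$ is the monochromatic one.

Let $\Pi$ be a set of partitions of $[k]$. We write $R\to_\alpha\Pi$ if every colouring of every $A\subseteq R$ with $|A|\ge\alpha|R|$ admits a $P$-progression whose pattern is in $\Pi$. Injective and constant colourings show that this requires $\pi_0,\pi_s\in\Pi$. For such $\Pi$ let $J(\Pi):=\{a:\pi_a\in\Pi\}$ and
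\[
\theta(\Pi):=\min\big\{D_{a+1}/D_b:\ a<b\text{ are consecutive elements of }J(\Pi)\big\}.
\]

\begin{theorem}\label{thm:patterns}
For every family $P$ there is $\alpha_0>0$ with the following property. For every set $\Pi$ of partitions of $[k]$ containing $\pi_0$ and $\pi_s$, and every $\alpha\in(0,\alpha_0)$, there are $c,C>0$ such that
\[
\lim_{n\to\infty}\PP\big([n]_p\to_\alpha\Pi\big)=
\begin{cases}
0&\text{if }p\le c\,n^{-\theta(\Pi)/((k-1)D)},\\
1&\text{if }p\ge C\,n^{-\theta(\Pi)/((k-1)D)}.
\end{cases}
\]
If $\Pi$ contains only degree patterns, this holds for all $\alpha\in(0,1)$.
\end{theorem}

Theorem~\ref{thm:density} is the case $\Pi=\{\pi_0,\pi_s\}$, where $\theta(\Pi)=m/D$.

\subsection{Ramsey and canonical Ramsey thresholds}

For arithmetic progressions, the canonical threshold found in~\cite{AKMMO} has the same order as the threshold of R\"odl and Ruci\'nski~\cite{RR} for a fixed number of colours. The same agreement holds for partition regular linear systems~\cite{LWWY} and for cliques on at least four vertices in random graphs~\cite{KS}. On the other hand, Basu, Mulrenin, Reiher, R\"odl, Sales and Schacht~\cite{BMRRSS} recently constructed structures that are Ramsey but not canonically Ramsey. For polynomial progressions, the binomial random set already separates the two notions.

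\begin{corollary}\label{cor:colours}
Let $P$ be a family and $r\ge2$. There are $c,C>0$ such that each of the following properties holds asymptotically almost surely (a.a.s.) if $p\ge Cn^{-1/((k-1)D)}$ and, provided that $k\ge60+8\log_2D$, fails a.a.s.\ if $p\le cn^{-1/((k-1)D)}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every $r$-colouring of $[n]_p$ admits a monochromatic $P$-progression.
\item Every colouring of $[n]_p$ admits a $P$-progression with a degree pattern.
\end{enumerate}
\end{corollary}

For example, let $k\ge68$ and consider
\[
x,\ x+y,\ \dots,\ x+(k-2)y,\ x+y^2 .
\]
The threshold for any fixed number $r\ge2$ of colours is $n^{-1/(2k-2)}$, whereas the canonical threshold is $n^{-1/(4k-4)}$. For $x,x+y,x+y^2,\dots,x+y^D$ with $D\ge120$, the first threshold is $n^{-1/D^2}$, and our proofs place the second between $n^{-3/D^3}$ and $n^{-1/D^3}$, up to constant factors.

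We do not determine the threshold for $[n]_p$ itself to be $P$-canonical when the hypotheses of Theorem~\ref{thm:main} fail. The formula is certainly false without a lower bound on $k$ in terms of $D$. Indeed, given $k$, choose $H$ so that $[H]$ is canonical for $k$-term arithmetic progressions. Let $P_i=(i-1)y$ for $i<k$ and $P_k=(k-1)y+\prod_{j=0}^H(y-j)$, so that $D=H+1$. Any $H$ consecutive integers form a $P$-canonical set, and $[n]_p$ a.a.s.\ contains such a set as soon as $p\gg n^{-1/H}$.

\subsection{Canonical sets of large girth}

Let $\cH_P(A)$ be the $k$-uniform hypergraph on $A$ whose edges are the underlying sets of the $P$-progressions in $A$. A \emph{cycle} of length $j\ge2$ consists of distinct edges $F_1,\dots,F_j$ and distinct vertices $v_i\in F_i\cap F_{i+1}$, with indices taken modulo $j$. The \emph{girth} is the least length of a cycle. R\"odl~\cite{R} proved Spencer's conjecture~\cite{Sp} that van der Waerden's theorem holds in sets of arbitrarily large girth, and the canonical version was obtained in~\cite{AKMMO} from the random set at its threshold. When $m<D$, the random set at the density of Theorem~\ref{thm:main} has far too many short cycles for that argument. Nevertheless, the conclusion holds for all families, even in density form.

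\begin{theorem}\label{thm:girth}
For every family $P$, every $\alpha\in(0,1]$ and every $g\in\NN$, there is a finite $(\alpha,P)$-canonical set $S\subseteq\NN$ such that $\cH_P(S)$ has girth at least $g$.
\end{theorem}

\subsection{Methods and earlier work}

Szemer\'edi's theorem was transferred to sparse random sets by Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}, and arithmetic progressions with perfect power difference are treated in~\cite{BMS,CG}. We use the container method~\cite{BMS,ST}, which Nenadov and Steger~\cite{NS} applied to random Ramsey problems. Our description of the containers is a local form of the key lemma of~\cite{AKMMO}, and an estimate from~\cite{FWZ} controls repeated colours.

The new ingredients deal with the several scales present in a polynomial progression. The $1$-statements come from an iteration that finds dense colour classes in longer and longer intervals. The $0$-statement of Theorem~\ref{thm:main} combines a $2$-colouring with two staggered partitions into intervals. For Theorem~\ref{thm:girth} we replace each point of a random set by a bounded set with a Szemer\'edi property.

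\subsection{Organisation}

Section~\ref{sec:prelim} collects notation and tools. We prove the $1$-statements in Section~\ref{sec:one}, the $0$-statements and Corollary~\ref{cor:colours} in Section~\ref{sec:zero}, and Theorem~\ref{thm:girth} in Section~\ref{sec:girth}.

\section{Preliminaries}\label{sec:prelim}

The family $P$ is fixed from now on, all constants may depend on it, and \emph{progression} means $P$-progression. We write $X_p$ for the binomial random subset of a finite set $X$, and put $N:=\lfloor n^{1/D}\rfloor$. For Chernoff's inequality and the Lov\'asz local lemma, see~\cite{AS}.

\subsection{Progressions and colourings}

Fix $K\in\NN$ such that every progression $(x_1,\dots,x_k)$ with step $y$ satisfies
\begin{equation}\label{eq:gaps}
y^{d_{ij}}/K\le|x_i-x_j|\le Ky^{d_{ij}}\qquad\text{for all }i\ne j.
\end{equation}
In particular, progressions in $[n]$ have step at most $2KN$. When counting, we identify a progression with the pair $(x,y)$ defining it. An integer lies in at most $kY$ progressions with step at most $Y$. Two distinct integers lie together in at most $k^2D$ progressions, since their positions determine an equation for $y$ with at most $D$ solutions. We use these two bounds without further mention.

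For $\ell\in\NN$, an \emph{$\ell$-block} is a set $\{(j-1)\ell+1,\dots,j\ell\}$ with $j\in\NN$. If $\ell\le n$, at most $2n/\ell$ such blocks meet $[n]$. A colouring is \emph{$(\beta,\ell)$-bounded} if each colour occurs at most $\beta\ell$ times in each $\ell$-block. A coloured set is \emph{$\ell$-flat} if any two of its elements in the same $\ell$-block have the same colour. A coloured progression $(x_1,\dots,x_k)$ is \emph{$d$-separated} if $x_i$ and $x_j$ have different colours whenever $d_{ij}\ge d$. So $m$-separated means rainbow.

\begin{lemma}[{\cite[Lemma 5]{FWZ}}]\label{lem:FWZ}
Let $Q\in\ZZ[y]$ have degree $d\ge1$ and let $Y\in\NN$. Suppose that a finite set $A\subseteq\ZZ$ has at most $\beta L$ elements in every interval of length $L\ge Y^d$. Then there are $O_Q(\beta^{1/8^{d-1}}|A|Y)$ pairs $(x,y)\in A\times[Y]$ with $x+Q(y)\in A$.
\end{lemma}

\subsection{Hypergraph containers}

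For a hypergraph $\cH$, let $v(\cH)$ and $e(\cH)$ be its numbers of vertices and edges, and let $\Delta_j(\cH)$ be the largest number of edges containing $j$ given vertices. The following is a form of \cite[Theorem 2.2]{BMS}; see also~\cite{ST}.

\begin{theorem}[Hypergraph containers]\label{thm:containers}
For all $k\in\NN$ and $c,\eps>0$ there is $C'>0$ such that the following holds. Let $\cH$ be a $k$-uniform hypergraph with at least one edge, and let $\tau\in(0,1)$ satisfy $\Delta_j(\cH)\le c\tau^{j-1}e(\cH)/v(\cH)$ for all $j\in[k]$. Then there are a collection $\cS$ of vertex sets of size at most $C'\tau v(\cH)$ and, for each $S\in\cS$, a vertex set $f(S)$ spanning at most $\eps e(\cH)$ edges, such that every independent set $I$ satisfies $S\subseteq I\subseteq S\cup f(S)$ for some $S\in\cS$.
\end{theorem}

We need the standard union bound over containers twice, so we record it here.

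\begin{lemma}[Containers in random sets]\label{lem:random}
For all $r\in\NN$ and $B,\delta,\eps>0$ there is $C>1$ such that the following holds. Let $X$ be a non-empty finite set, let $p^{k-1}Y\ge C$, and let $\cH$ be a $k$-uniform hypergraph on $[r]\times X$ with
\begin{equation}\label{eq:degrees}
\Delta_1(\cH)\le BY,\qquad\Delta_2(\cH)\le B,\qquad e(\cH)\ge Y|X|/B.
\end{equation}
Call a vertex set $W$ \emph{sparse} if $e(\cH[W])\le\eps Y|X|$, and suppose that each sparse $W$ is assigned a set $U(W)\subseteq X$ of size at most $\delta|X|$. Then, with probability at least $1-\exp(-\delta p|X|/6)$, whenever $A\subseteq X_p$ and $\varphi\colon A\to[r]$ are such that $\{(\varphi(x),x):x\in A\}$ is independent, there is a sparse $W$ such that
\[
(\varphi(x),x)\in W\quad\text{and}\quad x\notin U(W)
\]
for all but at most $3\delta p|X|$ elements $x\in A$.
\end{lemma}

\begin{proof}
Put $\tau:=Y^{-1/(k-1)}$. Since $e(\cH)/v(\cH)\ge Y/(Br)$, the degree condition of Theorem~\ref{thm:containers} holds with $c=B^2r$. Apply that theorem with $\eps/(Br)$ in place of $\eps$. As $e(\cH)\le BrY|X|$, every $f(S)$ is sparse. Put $\sigma:=C'\tau r|X|$, and note that $\sigma/(p|X|)$ can be made arbitrarily small by taking $C$ large. In particular we may assume that $\sigma\le\min\{\delta,1\}p|X|$.

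We only need those $S\in\cS$ that project injectively to $X$. Write $S'$ for the projection of such a set, and call $S$ \emph{bad} if $S'\subseteq X_p$ and $X_p$ has at least $2\delta p|X|$ elements in $U(f(S))\setminus S'$. These two events are independent, so by Chernoff's inequality $S$ is bad with probability at most $p^{|S|}\exp(-\delta p|X|/3)$. For large $C$,
\[
\sum_{S\in\cS}p^{|S|}\le\sum_{j\le\sigma}\frac{(rp|X|)^j}{j!}\le\Big(\frac{3rp|X|}{\sigma}\Big)^{\sigma}\le\exp(\delta p|X|/6).
\]
Hence, with the stated probability, no $S$ is bad. Given $A$ and $\varphi$, take the set $S$ associated with their independent set and let $W:=f(S)$. The exceptional elements of $A$ lie in $S'\cup U(W)$, so there are at most $\sigma+2\delta p|X|\le3\delta p|X|$ of them.
\end{proof}

\subsection{The polynomial Szemer\'edi theorem}

We use the finite form of the multidimensional theorem of Bergelson and Leibman.

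\begin{theorem}[\cite{BL}]\label{thm:BL}
Let $Q_1,\dots,Q_k\colon\ZZ\to\ZZ^D$ be polynomial maps with integer coefficients and $Q_i(0)=0$, and let $\delta>0$. There is $M\in\NN$ such that every subset of $[M]^D$ of size at least $\delta M^D$ contains $v+Q_1(u),\dots,v+Q_k(u)$ for some $v\in\ZZ^D$ and $u\in\NN$.
\end{theorem}

Averaging in the manner of Varnavides~\cite{V} gives supersaturation; Tao and Ziegler~\cite{TZ} use a similar lifting. In Section~\ref{sec:girth} we also need the result for the sets
\[
X(q,Y):=\Big\{\sum_{j=1}^Dv_jq^j:\ v_j\in[Y^j]\text{ for all }j\Big\},\qquad q>Y^D.
\]
The sums here are distinct, so $|X(q,Y)|$ does not depend on $q$.

\begin{lemma}[Supersaturation]\label{lem:supersat}
For every $\delta\in(0,1]$ there is $\gamma>0$ such that the following holds for all large $Y\in\NN$. Let $X=[n]$ with $n\ge Y^D$, or $X=X(q,Y)$ with $q>Y^D$ an integer. Then every $A\subseteq X$ with $|A|\ge\delta|X|$ contains at least $\gamma Y|X|$ progressions. In the first case they can be taken to have step at most $Y$.
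\end{lemma}

\begin{proof}
Put $q:=1$ in the first case. Write $P_i(y)=\sum_{j=1}^Dc_{ij}y^j$, let $Q_i(u):=(c_{i1}u,\dots,c_{iD}u^D)$, and take $M$ from Theorem~\ref{thm:BL} for the density $\delta/4$. Let $\eta:=\delta/(2DM)$. For an integer $w\in[\eta Y/3,\eta Y]$ define the linear map $\lambda_w(v):=\sum_jv_j(qw)^j$ on $\ZZ^D$. Then $\lambda_w(Q_i(u))=P_i(uqw)$.

For $v\in[M]^D$ we have $v_jw^j\le M\eta Y^j$. So, in both cases, translation by $\lambda_w(v)$ moves at most $DM\eta|X|=\delta|X|/2$ elements out of $X$, and hence $x+\lambda_w(v)\in A$ for at least $\delta|X|/2$ elements $x\in X$. It follows that, for at least $\delta|X|/4$ elements $x\in X$, the set $\{v\in[M]^D:x+\lambda_w(v)\in A\}$ has density at least $\delta/4$. It then contains a configuration $(v+Q_i(u))_{i\in[k]}$, where $v\in[M]^D$ and $u\le M$ because $Q_1=0\ne Q_2$. Thus $x+\lambda_w(v)+P_i(uqw)\in A$ for all $i$. These integers are distinct since $w$ is large, and in the first case the step is $uw\le Y$.

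The resulting progression, together with $(u,v)$, determines $w$ and $x$. We therefore obtain at least $(\eta Y/2)(\delta|X|/4)/M^{D+1}$ progressions.
\end{proof}

\section{Proof of the \texorpdfstring{$1$}{1}-statements}\label{sec:one}

It suffices to prove the $1$-statement of Theorem~\ref{thm:patterns} for every $\alpha\in(0,1]$, as this contains those of Theorems~\ref{thm:main} and~\ref{thm:density}. We work with integer scales $Y=Y(n)$ satisfying
\begin{equation}\label{eq:scale}
n^{1/(2D^2)}\le Y\le N\qquad\text{and}\qquad p^{k-1}Y\ge C,
\end{equation}
where $C\ge1$. Then $pY\ge Y^{1/2}$, so Chernoff's inequality shows that a.a.s.
\begin{equation}\label{eq:blocks}
\text{for each $d\in[D]$, every $Y^d$-block contains at most $2pY^d$ elements of $[n]_p$.}
\end{equation}
The next proposition describes what happens at one scale.

\begin{proposition}[Separated progressions in locally bounded colourings]\label{prop:separated}
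For every $\delta\in(0,1]$ there are $\beta>0$ and $C\ge1$ such that, if $d\in[D]$ and \eqref{eq:scale} holds, then a.a.s.\ the following is true. For every $A\subseteq[n]_p$ with $|A|\ge\delta pn$, every $(\beta p,Y^d)$-bounded colouring of $A$ admits a $d$-separated progression with step at most $Y$.
\end{proposition}

Taking an injective colouring, we see in particular that every such $A$ contains a progression with step at most $Y$. Before proving the proposition we deduce the $1$-statement from it. The link is that a flat set avoiding a degree pattern has a large subset which is flat on longer blocks.

\begin{lemma}[Lengthening the blocks]\label{lem:step}
For every $\delta\in(0,1]$ there are $\delta',\eta\in(0,1]$ and $C\ge1$ with the following property. Let $0\le a\le s$ and $L=L(n)\in[n]$, let $Y$ satisfy \eqref{eq:scale}, and suppose that $Y^{D_a}\le\eta L$ if $a\ge1$. Then a.a.s., whenever a coloured set $A\subseteq[n]_p$ of size at least $\delta pn$ is $L$-flat and has no progression with pattern $\pi_a$, we have $a<s$ and $A$ has a $Y^{D_{a+1}}$-flat subset of size at least $\delta'pn$.
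\end{lemma}

\begin{proof}[Proof, assuming Proposition~\ref{prop:separated}]
Take $\beta\le1$ and $C$ from Proposition~\ref{prop:separated} for $\delta/4$, and put $\eta:=\delta/(8K)$ and $\delta':=\beta\delta/8$.

If $a=0$, let $A_1:=A$. Otherwise, obtain $A_1$ from $A$ by discarding the last $KY^{D_a}$ integers of every $L$-block. The discarded positions form a fixed subset of $[n]$ of size at most $\delta n/4$, which a.a.s.\ contains at most $\delta pn/2$ elements of $[n]_p$. Hence $|A_1|\ge\delta pn/2$. By \eqref{eq:gaps}, in any progression in $A_1$ with step at most $Y$, entries $x_i,x_j$ with $d_{ij}\le D_a$ lie in the same $L$-block, and so have the same colour. Since $A_1$ contains such a progression, $a=s$ is impossible. Moreover, no such progression is $D_{a+1}$-separated, as it would have pattern $\pi_a$.

Put $\ell:=Y^{D_{a+1}}$. Call $x\in A_1$ \emph{heavy} if more than $\beta p\ell$ elements of $A_1$ in its $\ell$-block have its colour. On the remaining elements the colouring is $(\beta p,\ell)$-bounded, so by Proposition~\ref{prop:separated} there are fewer than $\delta pn/4$ of them. Thus at least $\delta pn/4$ elements are heavy, and by \eqref{eq:blocks} they meet at least $\delta n/(8\ell)$ blocks. In each of these blocks keep the elements of one colour that occurs more than $\beta p\ell$ times. This gives an $\ell$-flat set of size at least $\delta'pn$.
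\end{proof}

\begin{proof}[Proof of the $1$-statement of Theorem~\ref{thm:patterns}, assuming Proposition~\ref{prop:separated}]
Write $\theta=\theta(\Pi)\in[1/D,1]$ and $J=J(\Pi)$, and let $p^{k-1}N^\theta$ be at least a large constant. Since a.a.s.\ $|[n]_p|\ge pn/2$, it is enough to rule out a coloured set $A\subseteq[n]_p$ of size at least $\alpha pn/2$ that avoids $\pi_a$ for all $a\in J$.

We apply Lemma~\ref{lem:step} repeatedly, each time to the subset produced by the previous application. Every coloured set is $1$-flat, so we may begin with $a=0$, $L=1$ and $Y=N$. This gives an $N^{D_1}$-flat subset of size $\Omega(pn)$.

Now let $a<b$ be consecutive elements of $J$. Suppose that we have an $L$-flat subset of size $\Omega(pn)$, where $L\le n$ and $L=\Theta(N^\lambda)$ for some constant $\lambda\ge D_{a+1}$. We apply Lemma~\ref{lem:step} for the pattern $\pi_b$, with
\[
Y:=\min\big\{N,\lfloor(\eta L)^{1/D_b}\rfloor\big\}=\Theta\big(N^{\min\{1,\lambda/D_b\}}\big).
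\]
Since $\lambda/D_b\ge D_{a+1}/D_b\ge\theta$, we have $Y=\Omega(N^\theta)$, and so \eqref{eq:scale} holds. If $b=s$, the lemma gives a contradiction. If $b<s$, it gives a flat subset of size $\Omega(pn)$ for which $\lambda$ is replaced by
\[
\min\{D_{b+1},\ \lambda D_{b+1}/D_b\}.
\]
After boundedly many repetitions $\lambda=D_{b+1}$, and we move on to the next pair of consecutive elements of $J$. Eventually $b=s$, and we reach a contradiction.

The number of applications, the scales used and all implied constants depend only on $P$, $\Pi$ and $\alpha$, apart from the dependence of the scales on $n$. In particular they do not depend on $p$, on $A$ or on the colouring. Hence one sufficiently large lower bound on $p^{k-1}N^\theta$ serves for all applications, and a.a.s.\ all their conclusions hold simultaneously.
\end{proof}

The rest of this section proves Proposition~\ref{prop:separated}, adapting the argument of \cite[Section 3]{AKMMO} to blocks.

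\subsection{The separation hypergraph}

For $r\ge k$, $d\in[D]$ and $n\ge Y^D$, let $\cR=\cR(n,Y,d,r)$ be the $k$-uniform hypergraph on $[r]\times[n]$ whose edges are the sets $\{(\omega_1,x_1),\dots,(\omega_k,x_k)\}$ such that $(x_1,\dots,x_k)$ is a progression with step at most $Y$ and $\omega_i\ne\omega_j$ whenever $d_{ij}\ge d$. We have
\[
\Delta_1(\cR)\le kr^{k-1}Y\qquad\text{and}\qquad\Delta_2(\cR)\le k^2Dr^{k-2}.
\]
Every progression with step at most $Y$ gives an edge, and each edge comes from at most $k^2D$ progressions. So $e(\cR)=\Omega(Yn)$ by Lemma~\ref{lem:supersat}. Thus, for large $Y$, the hypergraph $\cR$ satisfies \eqref{eq:degrees} with $X=[n]$ and some $B=B(r)$.

\subsection{Supersaturation for separated progressions}

We first prove the dense, counting version of the proposition.

\begin{lemma}\label{lem:dense}
For every $\delta\in(0,1]$ there are $\beta_0,\gamma>0$ such that the following holds for large $Y$, all $n\ge Y^D$ and all $d\in[D]$. If $A\subseteq[n]$ and $|A|\ge\delta n$, then every $(\beta_0,Y^d)$-bounded colouring of $A$ admits at least $\gamma Yn$ progressions that are $d$-separated and have step at most $Y$.
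\end{lemma}

\begin{proof}
By Lemma~\ref{lem:supersat}, $A$ contains at least $2\gamma Yn$ progressions with step at most $Y$, for some $\gamma=\gamma(\delta)>0$. Each colour occurs at most $3\beta_0L$ times in any interval of length $L\ge Y^d$. For each pair with $d_{ij}\ge d$, apply Lemma~\ref{lem:FWZ} to $Q=P_j-P_i$ and to each colour class. Summing, we find that $O(\beta_0^{1/8^{D-1}}Yn)$ of these progressions are not $d$-separated. This is at most $\gamma Yn$ if $\beta_0$ is small.
\end{proof}

For $W\subseteq[r]\times[n]$ let $W_x:=\{\omega:(\omega,x)\in W\}$. The next lemma says that, outside a small set, a container offers boundedly many colours in each block. As in~\cite{AKMMO}, it matters that the bound is independent of $r$.

\begin{lemma}[Local structure of containers]\label{lem:structure}
For every $\delta\in(0,1]$ there are $M,\eps>0$ such that the following holds for large $Y$ and all $\cR=\cR(n,Y,d,r)$. If $e(\cR[W])\le\eps Yn$, then there is $U\subseteq[n]$ with $|U|\le\delta n$ such that
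\[
\Big|\bigcup_{x\in I\setminus U}W_x\Big|\le M\qquad\text{for every $Y^d$-block $I$.}
\]
\end{lemma}

\begin{proof}
Choose $\beta_0$ and $\gamma$ so that Lemmas~\ref{lem:supersat} and~\ref{lem:dense} hold for $\delta/2$. Put $M:=k/\beta_0$ and $\eps:=\gamma/(2k^2D)$.

Let $U_1:=\{x:|W_x|\ge k\}$. The entries of any progression in $U_1$ can be given distinct colours from their lists $W_x$. If $|U_1|\ge\delta n/2$, then Lemma~\ref{lem:supersat} gives $e(\cR[W])\ge\gamma Yn/(k^2D)$, a contradiction.

Call a colour \emph{popular} in a $Y^d$-block $I$ if it belongs to $W_x$ for more than $\beta_0Y^d$ elements $x\in I\setminus U_1$. These lists have fewer than $k$ colours each, so at most $M$ colours are popular in $I$. Let $U_2$ be the set of those $x\notin U_1$ for which $W_x$ contains a colour that is not popular in the block of $x$. Giving each $x\in U_2$ such a colour yields a $(\beta_0,Y^d)$-bounded colouring of $U_2$. If $|U_2|\ge\delta n/2$, then Lemma~\ref{lem:dense} gives the same contradiction. Hence $U:=U_1\cup U_2$ is as required.
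\end{proof}

\subsection{Completing the argument}

\begin{proof}[Proof of Proposition~\ref{prop:separated}]
Take $M$ and $\eps$ from Lemma~\ref{lem:structure} for $\delta/12$. Put
\[
\beta:=\delta/(50M),\qquad r:=\max\{k,\lceil1/\beta\rceil\},\qquad\ell:=Y^d.
\]
Let $C$ be given by Lemma~\ref{lem:random} for $r$, $B(r)$, $\delta/12$ and $\eps$. We apply that lemma to $\cR(n,Y,d,r)$, with the sets $U(W)$ supplied by Lemma~\ref{lem:structure}. A.a.s.\ both its conclusion and \eqref{eq:blocks} hold, and we assume that they do.

Suppose that $A\subseteq[n]_p$ has size at least $\delta pn$ and has a $(\beta p,\ell)$-bounded colouring with no $d$-separated progression of step at most $Y$. Send each colour independently to a uniformly random element of $[r]$, and let $\varphi\colon A\to[r]$ be the resulting colouring. This creates no $d$-separated progression. For $x\in A$, the expected number of elements of $A$ in the $\ell$-block of $x$ that receive the colour $\varphi(x)$ is at most $\beta p\ell+2p\ell/r\le3\beta p\ell$. By Markov's inequality, this number is at most $6\beta p\ell$ with probability at least $1/2$. So we can fix $\varphi$ and a set $A'\subseteq A$ with $|A'|\ge\delta pn/2$ on which $\varphi$ is $(6\beta p,\ell)$-bounded.

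The set $\{(\varphi(x),x):x\in A'\}$ is independent in $\cR$. By Lemmas~\ref{lem:random} and~\ref{lem:structure}, after removing at most $\delta pn/4$ elements from $A'$ we are left with at most $M$ colours in each $\ell$-block. Therefore
\[
|A'|\le\frac{\delta pn}4+\frac{2n}\ell\cdot M\cdot6\beta p\ell<\frac{\delta pn}2,
\]
a contradiction.
\end{proof}

\section{Proof of the \texorpdfstring{$0$}{0}-statements}\label{sec:zero}

\subsection{Colouring a dense subset}

\begin{proof}[Proof of the $0$-statement of Theorem~\ref{thm:patterns}]
If $p\le n^{-3/4}$, then the expected number of progressions in $[n]_p$ is $O(n^2p^3)=o(1)$. So assume that $p>n^{-3/4}$. Write $\theta=\theta(\Pi)=D_{a+1}/D_b$, where $a<b$ are consecutive in $J(\Pi)$.

Let $t=\Theta(N^\theta)$. The number of progressions in $[n]_p$ with step at most $t$ has mean at most $ntp^k=O(c^{k-1}pn)$. Separating pairs of progressions with one common entry from those with more, we see that its variance is at most $ntp^k(k^2tp^{k-1}+k^4D)=O(pn)$. Hence, for any fixed $\eps>0$ and sufficiently small $c$, a.a.s.\ all these progressions can be destroyed by deleting at most $\eps pn$ elements. If $b=a+1$, then $\theta=1$, and we are done by taking $t=2KN$.

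Suppose that $b>a+1$, and put $\ell:=K(2KN)^{D_{a+1}}=o(n)$. Let $\mu>0$ be a constant with $\mu/(1+\mu)>\alpha$. Form $E\subseteq[n]$ by alternately keeping $\lceil\mu\ell\rceil$ consecutive integers and omitting $\ell$, and give each kept interval its own colour. Then $E$ has density $\mu/(1+\mu)+o(1)$. Two of its elements differ by less than $\mu\ell$ if they have the same colour, and by more than $\ell$ otherwise. Let $t:=(K\mu\ell)^{1/D_b}=\Theta(N^\theta)$. By the previous paragraph, if $c$ is small then a.a.s.\ there is $A\subseteq E\cap[n]_p$ with $|A|\ge\alpha|[n]_p|$ in which all progressions have step greater than $t$.

Consider a progression in $A$. By \eqref{eq:gaps}, its entries $x_i,x_j$ have the same colour if $d_{ij}\le D_{a+1}$, and different colours if $d_{ij}\ge D_b$. So its pattern is none of $\pi_0,\dots,\pi_a,\pi_b,\dots,\pi_s$. This finishes the proof, for any $\alpha<1$, when $\Pi$ contains only degree patterns.

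For general $\Pi$, take $\mu:=K^{-2}$ and $\alpha_0:=1/(K^2+1)$. If two entries $x_i,x_j$ of a progression in $E$ with step $y$ have the same colour, then $y^{d_{ij}}<K\mu\ell$. Any entries $x_{i'},x_{j'}$ with $d_{i'j'}\le d_{ij}$ then differ by less than $K^2\mu\ell=\ell$, so they also have the same colour. Thus only degree patterns occur in $E$, and again no progression in $A$ has its pattern in $\Pi$.
\end{proof}

\subsection{Colouring the whole set}

For Theorem~\ref{thm:main} we may not delete anything. We handle the progressions with small step by a $2$-colouring. It is found by an exploration of the kind used in~\cite{NS}, followed by the local lemma.

\begin{lemma}\label{lem:two}
Suppose that $k\ge60+8\log_2D$. There is $c>0$ such that, if $t\ge n^{1/D^2}$ and $p\le ct^{-1/(k-1)}$, then a.a.s.\ $[n]_p$ has a $2$-colouring in which no progression with step at most $t$ has a degree pattern.
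\end{lemma}

\begin{proof}
Call a progression \emph{short} if it lies in $[n]_p$ and has step at most $t$. We colour each component of the hypergraph of short progressions separately. To explore a component, start with a list $V$ consisting of one of its vertices and make the following moves for as long as possible.
\begin{itemize}
\item If some short progression has at least two entries in $V$ and at least one outside $V$, append its new entries to $V$. This is a \emph{closing move}.
\item Otherwise, among the short progressions with exactly one entry in $V$, choose one for which this entry, the \emph{anchor}, is as early in $V$ as possible. Append its other $k-1$ entries, which form a \emph{petal}. This is a \emph{regular move}.
\end{itemize}
At the end $V$ is the whole component. When a regular move is made, all short progressions through vertices preceding the anchor already lie in $V$. So the positions of the anchors are non-decreasing.

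Let $\kappa:=(k-1)D^2$. We claim that a.a.s.\ closing moves add fewer than $\kappa$ vertices in every exploration. Consider an exploration up to the first moment when they have added $z\ge\kappa$ vertices, so that $z<\kappa+k$. If there have been $u$ regular moves, then $|V|=1+(k-1)u+z$. There are $n$ choices for the first vertex, at most $2^{|V|+u}=O(2^{ku})$ for the positions of the anchors, and at most $kt$ for each regular move given its anchor. There are boundedly many closing moves, each with at most $u+1$ choices for its timing and at most $|V|^2k^2D$ for its progression. The probability that such an exploration exists is therefore at most
\[
O(np^{1+\kappa})\sum_{u\ge0}(u+1)^{O(1)}\big(2^kktp^{k-1}\big)^u.
\]
For small $c$ the sum is bounded and $p^\kappa\le t^{-D^2}\le1/n$. So this probability is $O(p)=o(1)$, proving the claim.

Fix an explored component, and let $Z$ be the set of vertices added by closing moves, so that $|Z|+1\le kD^2$. A short progression $F$ of the component that is disjoint from $Z$ is completed by a regular move. Just before that move it had at most one entry in $V$, since no closing move was available. Hence it contains the petal of that move, and we let $F^*$ be this petal. If $F$ meets $Z$, let $F^*$ be a largest of the sets $F\cap Z$ and $F\setminus Z$. In all cases $|F^*|\ge k/2$.

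The petals are disjoint, so a vertex $x$ lies in $F^*$ for at most $k^2D$ progressions $F$ that avoid $Z$. If $x\in F^*$ and $F$ meets $Z$, then $F$ contains an element of $Z$ other than $x$. Altogether $x$ lies in $F^*$ for at most $(|Z|+1)k^2D\le k^3D^3$ progressions $F$.

Colour the component uniformly at random with two colours. Let $\cE_F$ be the event that the colouring of $F^*$ extends to a $2$-colouring of $F$ with a degree pattern. Only $\pi_s$ and possibly $\pi_{s-1}$ have at most two parts, so $\PP(\cE_F)\le4\cdot2^{-k/2}$. Each $F^*$ meets at most $k^4D^3$ of the chosen sets, itself included. Since $D^3\le2^{3(k-60)/8}$ and $k\ge60$, we have
\[
4\mathrm e\cdot2^{-k/2}k^4D^3\le11k^42^{-k/8-22.5}<1.
\]
By the local lemma, some colouring avoids all the events $\cE_F$.
\end{proof}

\begin{proof}[Proof of the $0$-statement of Theorem~\ref{thm:main}]
We prove slightly more. Suppose that $k\ge60+8\log_2D$ and that four of the polynomials have pairwise differences of degree at most $d$. We show that, for small $c$ and $p\le cn^{-d/((k-1)D^2)}$, a.a.s.\ $[n]_p$ is not $P$-canonical. The theorem is the case $d=m$.

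Put $\ell:=K(2KN)^d$ and $t:=(2K\ell)^{1/D}$. Then $t=\Theta(n^{d/D^2})$ and $t\ge n^{1/D^2}$. By Lemma~\ref{lem:two}, a.a.s.\ there is $\psi\colon[n]_p\to\{0,1\}$ with no monochromatic progression of step at most $t$. Define
\[
\chi(x):=\left(\psi(x),\ \Big\lfloor\frac{x+\psi(x)\ell}{2\ell}\Big\rfloor\right).
\]
A progression that is monochromatic under $\chi$ is monochromatic under $\psi$ and has diameter less than $2\ell$. By \eqref{eq:gaps} its step is at most $t$, so there is no such progression.

In any progression in $[n]$, the entries given by our four polynomials are within distance $\ell$ of each other. They therefore lie in $[j\ell,(j+2)\ell)$ for some integer $j$. In this interval, the elements with $\psi(x)\equiv j\pmod2$ receive one colour under $\chi$, and the others receive at most two. So two of the four entries share a colour, and no progression is rainbow.
\end{proof}

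\begin{proof}[Proof of Corollary~\ref{cor:colours}]
Apply the $1$-statement of Theorem~\ref{thm:patterns} with $\alpha=1/r$ and $\Pi=\{\pi_0,\dots,\pi_s\}$, for which $\theta(\Pi)=1$. This gives (ii), and it gives (i) on considering a largest colour class. Both $0$-statements follow from Lemma~\ref{lem:two} with $t=2KN$.
\end{proof}

\section{Proof of Theorem~\ref{thm:girth}}\label{sec:girth}

We scatter small sets, called gadgets, at random in $[n]$. A colouring without monochromatic progressions uses each colour sparingly in every gadget. This makes it locally bounded, and Proposition~\ref{prop:separated} then supplies a rainbow progression. We begin with the usual count of short cycles.

\begin{lemma}\label{lem:cycles}
Let $\cH$ be a $k$-uniform hypergraph on $X$ with $\Delta_1(\cH)\le BY$ and $\Delta_2(\cH)\le B$, and let $p^{k-1}Y\le B$. The least number of vertices whose deletion from $\cH[X_p]$ leaves girth at least $g$ has expectation $O_{B,g}(p^2|X|)$.
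\end{lemma}

\begin{proof}
A shortest cycle in a $k$-uniform hypergraph either consists of two edges sharing at least two vertices, or has length $j\ge3$ and exactly $(k-1)j$ vertices; see \cite[Lemma 4.1]{AKMMO}. It is enough to delete a vertex from each cycle of these two kinds with length less than $g$. There are $O(Y|X|)$ cycles of the first kind in $\cH$, each present with probability at most $p^{k+1}$. Choosing the edges in order, and using the bound on $\Delta_2$ for the last one, we find $O(Y^{j-1}|X|)$ cycles of the second kind with length $j$. Each is present with probability $p^{(k-1)j}$. The expected total is $O(p^2|X|+p^{k-1}|X|)=O(p^2|X|)$.
\end{proof}

Translates of a single gadget would be joined by parallel progressions, creating short cycles. We therefore need many gadgets of the same size with no non-zero difference in common.

\begin{lemma}[Gadgets]\label{lem:gadgets}
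For all $\beta\in(0,1]$ and $g\in\NN$ there are $h\in\NN$ and sets $G_1,G_2,\ldots\subseteq\NN$ of size $h$ such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{g:girth} each $\cH_P(G_u)$ has girth at least $g$;
\item\label{g:dense} every subset of $G_u$ of size at least $\beta|G_u|$ contains a progression;
\item\label{g:diff} $(G_u-G_u)\cap(G_{u'}-G_{u'})=\{0\}$ whenever $u\ne u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be large, let $q>Y^D$ be prime, and put $X:=X(q,Y)$. The elements of $X$ are multiples of $q$ and are at most $D(Yq)^D$. So the step $y$ of a progression in $X$ satisfies $y\le KDYq$ and $P_2(y)\equiv0\pmod q$. As $q$ is a large prime, this congruence has at most $D$ solutions modulo $q$, and at most $KD^2Y$ steps are possible. Together with Lemma~\ref{lem:supersat}, this shows that $\cH_P(X)$ satisfies \eqref{eq:degrees} with $B$ independent of $q$ and $Y$.

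Put $\delta:=\beta/7$. By Lemma~\ref{lem:supersat} there is $\eps>0$, independent of $q$ and $Y$, such that every $W\subseteq X$ spanning at most $\eps Y|X|$ edges has size at most $\delta|X|$. Apply Lemma~\ref{lem:random} with $r=1$, $U(W)=W$ and $p:=(C/Y)^{1/(k-1)}$. With probability tending to $1$ as $Y\to\infty$, uniformly in $q$, every progression-free subset of $X_p$ has size at most $3\delta p|X|$. In the same sense, by Chernoff's inequality, Lemma~\ref{lem:cycles} and Markov's inequality, $X_p$ contains a set $G$ of size at least $p|X|/2$ such that $\cH_P(G)$ has girth at least $g$. Such a set satisfies \ref{g:girth} and \ref{g:dense}, since $3\delta p|X|<\beta|G|$.

Fix $Y$ so large that such a set $G\subseteq X(q,Y)$ exists for every prime $q>Y^D$. Since $|X(q,Y)|$ does not depend on $q$, infinitely many primes give sets of the same size $h$. Choose a sequence of these primes, each exceeding all elements of the sets chosen before. The differences in each set are multiples of its prime, so \ref{g:diff} holds.
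\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Take $\beta\le1$ and $C$ from Proposition~\ref{prop:separated} for $\delta:=\alpha/4$. Take $h$ and $G_1,G_2,\dots$ from Lemma~\ref{lem:gadgets} for $\beta/4$ and $g$. Let $T$ be large in terms of $h$ and $C$, choose $\Lambda$ with $G_1,\dots,G_T\subseteq[\Lambda]$, and let $n\to\infty$. Put $p:=(C/N)^{1/(k-1)}$ and $\ell:=N^m$, so that $p\ell\ge N^{1/2}$.

\smallskip\noindent\emph{The random construction.}
Independently for each $z\in[n-\Lambda]$ and $u\in[T]$, take a Poisson number, with mean $p/T$, of \emph{copies} of $z+G_u$. We call $z$ the \emph{base} and $u$ the \emph{type} of such a copy. A.a.s.\ the number of copies is $(1+o(1))pn$, and every $\ell$-block meets at most $2p\ell$ of them.

Next, mark one uniformly random element of each copy, independently. By the splitting property of the Poisson distribution, the numbers of marks on the elements of $[n]$ are independent Poisson variables with means at most $p$. So the set $R$ of marked integers can be coupled to lie inside $[n]_p$. Let $\cE$ be the event that every $(\beta p,\ell)$-bounded colouring of every subset of $R$ of size at least $\delta pn$ admits a rainbow progression. Proposition~\ref{prop:separated}, with $Y=N$ and $d=m$, gives $\PP(\cE)=1-o(1)$. Hence a.a.s.\ the copies are such that
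\begin{equation}\label{eq:marks}
\PP(\cE\mid\text{the copies})\ge1/2.
\end{equation}

\smallskip\noindent\emph{Deleting copies.}
We make three rounds of deletions.

First, delete every copy whose base is within distance $K(K\Lambda)^D+\Lambda$ of the base of another copy. The expected number deleted is $O(p^2n)=o(pn)$. The remaining copies are disjoint and have distinct bases. Consider a progression in their union. If two of its entries lie in one copy, then by \eqref{eq:gaps} its step is at most $K\Lambda$ and its diameter is at most $K(K\Lambda)^D$, so it lies entirely in that copy. Otherwise its entries lie in $k$ different copies, and we call it \emph{transversal}.

Second, let $\cH^+$ be the $k$-uniform hypergraph on $[n]$ whose edges are the $k$-sets $\{z_1,\dots,z_k\}$ for which some progression $(x_1,\dots,x_k)$ in $[n]$ has $x_i-z_i\in[\Lambda]$ for all $i$. Then $\Delta_1(\cH^+)=O(N)$ and $\Delta_2(\cH^+)=O(1)$. Integers are bases independently, each with probability at most $p$. By Lemma~\ref{lem:cycles}, deleting $o(pn)$ further copies in expectation ensures that the remaining bases induce a subhypergraph of $\cH^+$ of girth at least $g$.

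Third, call $k$ pairwise disjoint copies \emph{doubly joined} if two progressions with different underlying sets each have one entry in every one of them. Delete a copy from each doubly joined tuple. To count these tuples, let $(x_1,\dots,x_k)$ be the first progression, and let $x_i'$ be the entry of the second that lies in the same copy as $x_i$. There are at most $2KNn$ choices for the first progression, and $k$ for an index $j$ with $x_j'\ne x_j$. There are at most $(Th)^{k-1}$ choices for the types and bases of the copies containing the $x_i$ with $i\ne j$. As $k-1\ge2$, there are then at most $h^2k^2D$ choices for the second progression, and at most $k$ for $x_j'$. By Lemma~\ref{lem:gadgets}\ref{g:diff}, the difference $x_j'-x_j$ now determines the type of the last copy, and there are at most $h$ choices for its base. So the expected number of doubly joined tuples is
\[
O\big(NnT^{k-1}(p/T)^k\big)=O(pn/T),
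\]
where the implied constants depend only on $P$, $h$ and $C$.

For large $T$, Markov's inequality shows that with probability at least $1/2$ at most $pn/4$ copies are deleted in total. Fix an outcome of the copies for which at least $pn/2$ of them survive, every $\ell$-block meets at most $2p\ell$ copies, and \eqref{eq:marks} holds. The marks remain random. Let $S$ be the union of the surviving copies.

\smallskip\noindent\emph{The girth.}
Suppose that $\cH_P(S)$ has a cycle of length less than $g$. By Lemma~\ref{lem:gadgets}\ref{g:girth} it does not lie in one copy, so it has a transversal edge. Follow the cycle and record the bases of the copies containing its linking vertices $v_i$. The base changes exactly at the transversal edges. By the third deletion, different transversal edges project to different edges of $\cH^+$. We obtain a closed walk in $\cH^+$ on the surviving bases, of length less than $g$, with distinct edges and with consecutive vertices distinct. Such a walk contains a cycle, contrary to the second deletion.

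\smallskip\noindent\emph{The canonical property.}
Let $A\subseteq S$ with $|A|\ge\alpha|S|$ be coloured with no monochromatic progression. Let $A^*\subseteq R$ consist of those marks of surviving copies that lie in $A$. Its size is a sum of independent indicators with mean $|A|/h\ge2\delta pn$, so $|A^*|\ge\delta pn$ with probability $1-o(1)$.

By Lemma~\ref{lem:gadgets}\ref{g:dense}, each colour occurs fewer than $\beta h/4$ times in each surviving copy. So the number of elements of $A^*$ with a given colour in a given $\ell$-block has mean at most $\beta p\ell/2$. By Chernoff's inequality it exceeds $\beta p\ell$ with probability at most $\exp(-\beta p\ell/6)$. There are at most $n^2$ pairs of a colour and a block, so the colouring of $A^*$ is $(\beta p,\ell)$-bounded with probability $1-o(1)$. By \eqref{eq:marks}, some choice of marks has both of these properties and also satisfies $\cE$. Then $A^*$, and hence $A$, contains a rainbow progression.
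\end{proof}

\end{document}
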